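\documentclass[12pt, onecolumn]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\sinr}{{\rm SINR}}
\newcommand{\snr}{{\rm SNR}}
\newcommand{\mmse}{{\rm mmse}}
\newcommand{\Nt}{{n_{\mathrm{\scriptscriptstyle T}}}}
\newcommand{\bh}{{\bf h}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bx}{{\bf x}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\Ps}{P_{\rm s}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{The Shannon Limit of SIMO Ad Hoc Networks: Exact Density Scaling over All Codes and Receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jindal, Andrews and Weber proved that an ad hoc network with linear $n$-antenna receivers supports a transmitter density of order $n$, and the exact constant for linear receivers was found soon afterwards. This paper determines the constant when neither the code nor the receiver is restricted. For links of length $d$ and rate $\log(1+\beta)$, with path-loss exponent $\alpha>2$, Rayleigh fading and no channel knowledge at the transmitters, the largest density of successful transmissions is asymptotic to $n/(\pi d^2\kappa)$, where $\kappa=\int_1^\infty \beta/(\beta+u^{\alpha/2})\,du$. Gaussian codebooks with successive cancellation attain this density. The main contribution is the converse, which covers structured codes, rate splitting, random power control and joint decoding. For Poisson networks it is non-asymptotic and uniform in the SNR. At finite SNR the same limit holds for every stationary ergodic geometry, and we also prove the conjecture of Jindal, Andrews and Weber on non-Poisson geometries for this class.
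\end{abstract}

\section{Introduction}

A receiver with many antennas can tolerate many interferers. Jindal, Andrews and Weber \cite{JAW} made this precise for a Poisson network of single-antenna transmitters: with $n$ antennas and a linear filter at each receiver, the largest density that meets an outage constraint is $\Theta(n)$. Their upper bound is a bound on the SINR of a linear filter. It does not apply to a receiver that decodes part of the interference, or to codes designed to make the interference less harmful. Both devices can raise the rates of an interference channel \cite{BET,AZ}, and the capacity region of that channel is unknown even for two users. It has therefore been unclear how much of the potential of a receive array the linear theory captures.

\subsection{Overview of Main Results}

We answer this question to first order in $n$. Let $\lambda_\epsilon^\star(n)$ be the largest density at which links of length $d$ can carry the rate $b=\log(1+\beta)$ with packet error probability at most $\epsilon$. The optimization is over all long codes and all decoders, for transmitters that know neither the channels nor the node positions. Put
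\begin{equation}\label{eq:kappa}
\delta=\frac2\alpha,\qquad \ell(u)=\frac{\beta}{\beta+u^{1/\delta}},\qquad
\kappa=\int_1^\infty \ell(u)\,du,\qquad
\kappa_0=\int_0^\infty \ell(u)\,du=\frac{\pi\delta\,\beta^\delta}{\sin\pi\delta}.
\end{equation}

\begin{theorem}\label{thm:main}
In a Poisson network, for every $\alpha>2$, $\beta>0$, $\epsilon\in(0,1)$ and $\snr\in(0,\infty]$,
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\frac{(1-\epsilon)\,\lambda^\star_\epsilon(n)}{n}=\frac{1}{\pi d^2\kappa}.
\end{equation}
\end{theorem}

The corresponding constant for the best linear receiver has $\kappa_0$ in place of $\kappa$. The improvement is a factor of two at $\alpha=4$ and $\beta=1$, and it is unbounded as $\beta\to0$. It is obtained by decoding and removing exactly those interferers that are closer than the desired transmitter. The converse says that no other code or receiver does better.

The converse compares two estimates. Scale invariance of the path loss shows that the information which the interferers individually reveal to one receiver adds up to at most $\alpha/2$ nats per antenna. An entropy power inequality shows that a code which is decodable at distance $d$ reveals, at every larger distance, almost as much as a Gaussian code does.

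We then show that at finite SNR (\ref{eq:main}) holds for all macroscopically uniform geometries, including lattices and stationary ergodic processes. For the same class we find the exact linear scaling of the MMSE receiver, which proves the conjecture in \cite[Sec.~IV-C]{JAW} for these geometries. We also determine the limit for any fixed number of transmit antennas, and show that knowledge of the direct channel does not help a single-antenna transmitter.

\subsection{Related Work}

For linear receivers the Poisson problem is solved. Ali, Cardinal and Gagnon \cite{ACG}, starting from a formula of Gao, Smith and Clark \cite{GSC}, obtained the exact MMSE outage probability. It implies that the MMSE density is asymptotic to $n/(\pi d^2\kappa_0)$; the large-array analysis of \cite{GBS} is consistent with this. Multiple streams are treated in \cite{LMJC,VH}. Zhu, Govindasamy and Hwang \cite{ZGH} extended linear scaling to Cox processes, and Govindasamy \cite{Gov} derived large-array rates for several correlated node distributions. All of these works treat residual interference as noise.

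Nonlinear receivers have been studied for particular decoders or code families. Lee, Lee and Baccelli \cite{LLB} give scaling laws for zero forcing with successive cancellation. Zhang and Haenggi \cite{ZH} show that the low-rate throughput of a single-antenna successive decoder is at most $\alpha/2-1$, a number that reappears below as a limit for all schemes. The closest converse is that of Baccelli, El Gamal and Tse \cite{BET}. It allows any decoder, but requires Gaussian or MAC-capacity-achieving codes, and they point out that it fails for general codes. We know of no earlier matching converse for unrestricted codes in this model.

Several tools are borrowed. The receiver is the MMSE successive decoder of \cite{VG}. Lemma~\ref{lem:epi} is a variant of the entropy power inequalities for dependent variables in \cite{Joh,HJ,MMR}, proved by the method of \cite{VerGuo}. Lemma~\ref{lem:leak} is an approximate form of Costa's concavity of entropy power \cite{Cos} for non-Gaussian interference, and it uses a rotation of two copies in the spirit of \cite{GN}. Averaging over the number of observations to make two of them nearly independent is used in \cite{RP}. Lemma~\ref{lem:flat} uses entropic sumset arguments of the kind found in \cite{KM,GGMT}.

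Section~\ref{sec:model} sets up the model, Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and Section~\ref{sec:ext} gives the extensions. Section~\ref{sec:conc} lists what remains open.

\section{System Model and Metrics}\label{sec:model}

We use the channel model of \cite{JAW}. A typical receiver RX0 has $n$ antennas and lies at distance $d$ from its transmitter. Interferer $i$ lies at distance $d\sqrt{u_i}$ from RX0, where $0<u_1\le u_2\le\cdots$, and has relative gain $g_i=u_i^{-1/\delta}$. A packet of $T$ symbols is received as the $n\times T$ matrix
\begin{equation}
{\bf Y}=\bh_0\bx_0+\sum_{i\ge1}\sqrt{g_i}\,\bh_i\bx_i+\sigma{\bf Z},\qquad \sigma^2=1/\snr .
\end{equation}
The codewords $\bx_i\in\mathbb C^T$ are row vectors. The channels $\bh_i\in\mathbb C^n$ and the noise ${\bf Z}$ have iid $\mathcal{CN}(0,1)$ entries and are independent of the positions. Logarithms are natural.

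For transmitter density $\lambda$, write $M=\pi d^2\lambda$ and $N(u)=\#\{i\ge1:u_i\le u\}$. In a \emph{Poisson network} the $u_i$ form a Poisson process of rate $M$. More generally, we call a family of geometries indexed by $\lambda$ \emph{uniform} if, for every $\underline u>0$,
\begin{equation}\label{eq:U}
\sup_{u\ge\underline u}\left|\frac{N(u)}{Mu}-1\right|\longrightarrow0\quad\text{in probability as }M\to\infty .
\end{equation}
Poisson networks and rescaled lattices are uniform. So is any stationary ergodic point process of finite positive intensity, rescaled to density $\lambda$. Indeed, by the spatial ergodic theorem, its counting measure divided by $\lambda$ converges vaguely to Lebesgue measure almost surely, also under the Palm law. This handles bounded $u$. A large disc about RX0 lies between two discs of nearly the same radius about its transmitter, which handles large $u$.

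\subsection{Performance Metrics}

A \emph{scheme} consists of a blocklength $T$, a number of messages $J\ge e^{Tb}$, and a probability law on codebooks of $J$ words in $\mathbb C^T$. Each transmitter draws its codebook from this law and its message uniformly, independently of everything else. The power constraint is $\E\|\bx_i\|^2\le T$. The law may be a point mass, so a common deterministic code is a scheme. Random power control, frequency hopping and ALOHA are also schemes; under ALOHA a silent node draws the all-zero codebook.

RX0 knows all positions, all codebooks and its own incoming channels, and may use any decoder. Let $\Ps$ be the probability that it recovers the desired message. We define
\begin{equation}
\lambda^\star_\epsilon(n)=\sup\{\lambda:\ \text{there are schemes with arbitrarily large $T$ and } \Ps\ge1-\epsilon\}.
\end{equation}
The transmission capacity in the sense of \cite{JAW} is then $(1-\epsilon)\lambda^\star_\epsilon(n)\,b$.

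\subsection{Receivers}

\textbf{MMSE Receiver.} The best linear filter attains $\sinr=\bh_0^\dagger(\sigma^2{\bf I}+\sum_i g_i\bh_i\bh_i^\dagger)^{-1}\bh_0$. As in \cite{JAW}, let $\lambda^{\rm mmse}_\epsilon(n)$ be the supremum of the densities with $\prob[\sinr\le\beta]\le\epsilon$. We use the following known formula.

\begin{lemma}[Gao, Smith and Clark \cite{GSC}]\label{lem:gsc}
For fixed summable gains and $\sigma>0$, $\prob[\sinr\le\beta]=\prob[K\ge n]$. Here $K$ is a sum of independent variables: one Poisson variable of mean $\beta\sigma^2$, and for each $i$ a Bernoulli variable of mean $\beta g_i/(1+\beta g_i)=\ell(u_i)$.
\end{lemma}

In \cite{GSC}, and as quoted in \cite{ACG}, the formula is stated for finitely many interferers in terms of the first $n$ Taylor coefficients of $e^{\sigma^2z}\prod_i(1+g_iz)$. Replacing $z$ by $\beta z$ and normalizing gives the generating function of $K$. The infinite case follows by monotone limits, since the SINR has a continuous distribution.

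\textbf{Successive Receiver.} This receiver decodes the interferers with $u_i<1$ in order of distance, and then the desired transmitter. At each stage it subtracts the signals already decoded and applies the MMSE filter for those that remain.

\section{Main Results: The Exact Density Scaling}\label{sec:main}

\subsection{Lower Bound: Achievability with Successive Decoding}

\begin{theorem}\label{thm:ach}
Consider a uniform geometry and fix $\zeta\in(0,1)$. Suppose $M\to\infty$ with $\kappa M\le(1-\zeta)n$. Then iid Gaussian codebooks and the successive receiver achieve $\liminf_{T\to\infty}\Ps\to1$.
\end{theorem}

\begin{IEEEproof}
We may assume $\sigma>0$, since the receiver can add noise. Let $\underline u=\kappa/(2\kappa+4)$ and fix a small $\eta>0$. With probability tending to one, $|N(u)-Mu|\le\eta Mu$ for all $u\ge\underline u$. Condition on such a geometry.

Consider the stage that decodes a transmitter at position $u\le1$. In Lemma~\ref{lem:gsc} the variable $K$ then has mean at most $\beta\sigma^2+1+\Lambda(u)$, where $\Lambda(u)=\sum_{i:u_i\ge u}\ell(u_i/u)$. For $u>\underline u$,
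\begin{align*}
\Lambda(u)&=\int_1^\infty(-\ell'(v))\,\#\{i:u\le u_i\le uv\}\,dv\\
&\le Mu\int_1^\infty(-\ell'(v))\,[v-1+\eta(v+1)]\,dv\le M[\kappa+\eta(\kappa+2)].
\end{align*}
For $u\le\underline u$,
\[
\Lambda(u)\le\sum_i\ell(u_i/\underline u)\le N(\underline u)+\int_1^\infty(-\ell'(v))N(\underline uv)\,dv\le2M\underline u(\kappa+2)=\kappa M.
\]
For small $\eta$ and large $M$, every stage therefore has $\E K\le(1-\zeta/2)n$. The Chernoff bound gives $\prob[K\ge n]\le e^{-\zeta^2n/8}$. There are at most $2M+1=O(n)$ stages, so with probability tending to one all of their SINRs exceed $\beta$.

Fix such channels. Averaged over the codebooks, each stage with ideal cancellation of the earlier signals is a Gaussian channel of capacity above $b$. Its error probability vanishes as $T\to\infty$. A union bound over the stages and Fatou's lemma finish the proof.
\end{IEEEproof}

Now let each transmitter be active independently with probability $q\in(1-\epsilon,1)$. By the law of large numbers, the active interferers form a uniform geometry with parameter $qM$. If $\kappa qM=(1-\zeta)n$, Theorem~\ref{thm:ach} gives $\Ps\ge q-o(1)>1-\epsilon$. Letting $q\downarrow1-\epsilon$ and $\zeta\downarrow0$ proves the lower bound in (\ref{eq:main}), for every uniform geometry.

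\subsection{Upper Bound: Arbitrary Codes and Receivers}

Fix a scheme, $\sigma>0$, and a sequence of gains $\bg=(g_i)$ with $G=\sum_ig_i<\infty$. An \emph{antenna with profile $(\bg,s)$} outputs
\begin{equation}\label{eq:antenna}
W=\sum_i\sqrt{g_i}\,h_i\bx_i+\sqrt s\,{\bf z}\in\mathbb C^T .
\end{equation}
Different antennas share the codewords $\bx_i$ and have independent fading coefficients $h_i$ and noise ${\bf z}$. Let $\Omega$ collect all fading coefficients and codebooks, and write $\hh(\cdot\,|\,\cdot)=T^{-1}h(\cdot\,|\,\cdot,\Omega)$ for the normalized conditional differential entropy. If $S$ is any collection of other antennas, then
\begin{equation}\label{eq:range}
\log(\pi es)\le\hh(W|S)\le\log\big(\pi e(s+G)\big).
\end{equation}

Let $W_1,W_2,\ldots$ be antennas with profile $(\bg,\sigma^2)$, and define
\begin{equation}
F_k(\bg)=\hh(W_1,\ldots,W_k),\qquad H_k=F_k(\bg)-F_{k-1}(\bg),\qquad
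\phi_k(\gamma;\bg)=F_k(\bg\cup\{\gamma\})-F_k(\bg).
\end{equation}
The antennas are exchangeable, so $H_k$ is nonincreasing. The quantity $\phi_k(\gamma;\bg)\ge0$ is the mutual information per symbol between one additional transmitter of gain $\gamma$ and the $k$ antennas. By data processing it can only decrease when interferers are added to $\bg$. Restoring the members of a finite set $\cR$ of interferers one at a time therefore gives
\begin{equation}\label{eq:sub}
F_k(\bg)-F_k(\bg\setminus\cR)\ \ge\ \sum_{j\in\cR}\phi_k(g_j;\bg\setminus\{j\})\ \ge\ \sum_{j\in\cR}\phi_k(g_j;\bg).
\end{equation}

We first bound $\phi_k$ from below. The interference at two antennas is dependent, so we need an entropy power inequality that does not assume independence. Averaging over a sign provides one.

\begin{lemma}\label{lem:epi}
Let $A,B\in\mathbb C^T$ have finite second moments, and let $S$ be a random vector such that $h(A|B,S)$ and $h(B|A,S)$ are finite. The joint law is otherwise arbitrary. For $\gamma\in[0,1]$,
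\begin{equation}
\frac1{2T}\sum_\pm h\big(\sqrt\gamma A\pm\sqrt{1-\gamma}B\,\big|\,S\big)\ge\log\Big(\gamma e^{h(A|B,S)/T}+(1-\gamma)e^{h(B|A,S)/T}\Big).
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:epi}.
\end{IEEEproof}

The next lemma is the central step. It says that a decodable code cannot hide from a more distant receiver.

\begin{lemma}\label{lem:leak}
Suppose that, with $k$ antennas and interferer gains $\bg$, the desired message can be decoded with probability at least $p$. Put $D=H_k-H_{k+1}+(\log2)/T$. Then
\begin{align}
\phi_k(\gamma;\bg)&\ge p\log(1+\beta\gamma)-3D-\sqrt{2D},&&0\le\gamma\le1,\label{eq:leak}\\
\phi_{k+1}(\gamma;\bg)&\ge pb-(\log2)/T,&&\gamma\ge1.\label{eq:leak2}
\end{align}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:leak}.
\end{IEEEproof}

Now let the network be Poisson, and denote averages over the positions by $\bar F_k(M,\sigma^2)$, $\bar H_k$ and $\bar\phi_k(\gamma)$. These are finite by (\ref{eq:range}), because $\E\log(1+G)<\infty$. Multiplying all gains by $t$ is equivalent in law to multiplying $M$ by $t^\delta$. Hence $\bar F_k(t^\delta M,t\sigma^2)=\bar F_k(M,\sigma^2)+k\log t$. Adding an independent vector cannot reduce entropy, so
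\begin{equation}\label{eq:scale}
\bar F_k(M',s')\le\bar F_k(M,s)+k\log t\qquad\text{whenever }M'\le t^\delta M\text{ and }s'\le ts .
\end{equation}
This has two consequences. The first limits the total information that the interferers reveal.

\begin{lemma}\label{lem:budget}
In a Poisson network, $M\int_0^\infty\bar\phi_k(u^{-1/\delta})\,du\le k/\delta$ for every $k$.
\end{lemma}
\begin{IEEEproof}
Fix $\tau>1$ and delete each interferer independently with probability $1-1/\tau$. Apply the first inequality of (\ref{eq:sub}) to the deleted interferers with $u_j\le U$. Deleting the others lowers the entropy further, so we may let $U\to\infty$. Mecke's formula and (\ref{eq:scale}) give
\[
(1-1/\tau)M\int_0^\infty\bar\phi_k(u^{-1/\delta})\,du\le\bar F_k(M,\sigma^2)-\bar F_k(M/\tau,\sigma^2)\le\frac k\delta\log\tau .
\]
Divide by $1-1/\tau$ and let $\tau\downarrow1$.
\end{IEEEproof}

The second consequence makes $D$ small for most $k$, whatever the code and the SNR.

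\begin{lemma}\label{lem:flat}
In a Poisson network, $\bar H_r-\bar H_{2r+1}\le9\alpha$ for every $r\ge1$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:flat}.
\end{IEEEproof}

\begin{theorem}\label{thm:conv}
There is a constant $C$, depending only on $\alpha$ and $\beta$, with the following property. In a Poisson network, for every $n$, $M$ and $\snr\in(0,\infty]$, every scheme and every decoder satisfy
\begin{equation}\label{eq:conv}
\Ps\le\frac{n}{\kappa M}+C\Big(M^{-\frac{\alpha-2}{3\alpha-2}}+T^{-\frac{\alpha-2}{2\alpha}}\Big).
\end{equation}
\end{theorem}

\begin{IEEEproof}
First let $\sigma>0$. Fix an integer $w\ge1$ and apply Lemma~\ref{lem:flat} with $r=\max(n,w)$. Some $k\in\{r+1,\ldots,r+w\}$ satisfies $\bar H_k-\bar H_{k+1}\le9\alpha/w$. Note that $n<k\le n+2w$. Put
\[
\bar D=\frac{9\alpha}w+\frac{\log2}T,\qquad\omega=3\bar D+\sqrt{2\bar D},\qquad f(u)=\log\big(1+\beta\min(1,u^{-1/\delta})\big).
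\]
A receiver with $k-1$ or $k$ antennas can discard all but $n$ of them, so Lemma~\ref{lem:leak} applies for each geometry with $p$ equal to the conditional success probability. Averaging, and using concavity of the square root, gives $\bar\phi_k(u^{-1/\delta})\ge\Ps f(u)-\omega$ for all $u>0$.

For $u>1$ we have $-uf'(u)=\ell(u)/\delta$, so integration by parts yields
\begin{equation}\label{eq:f}
\delta\int_0^\infty f(u)\,du=\kappa .
\end{equation}
Also $\bar\phi_k\ge0$ and $f(u)\le\beta u^{-1/\delta}$. Lemma~\ref{lem:budget} now gives
\[
\frac{n+2w}{M}\ge\delta\int_0^\infty\big(\Ps f(u)-\omega\big)_+du\ge\Ps\kappa-\delta\int_0^\infty\min(\omega,\beta u^{-1/\delta})\,du=\Ps\kappa-\frac{\delta\beta^\delta}{1-\delta}\,\omega^{1-\delta}.
\]
For $M\ge1$, the choice $w=\lceil M^{2/(3-\delta)}\rceil$ proves (\ref{eq:conv}). For $M<1$ the bound is trivial if $C\ge1$.

It remains to treat $\sigma=0$. Given the positions and $\Omega$, the optimal success probability is the supremum of $J^{-1}\sum_m\E[\chi_m({\bf Y})\,|\,m]$ over continuous functions $\chi_m\ge0$ with sum one. It is therefore lower semicontinuous as $\sigma\downarrow0$, and Fatou's lemma carries (\ref{eq:conv}) to the limit.
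\end{IEEEproof}

If $\lambda$ is admissible in the definition of $\lambda_\epsilon^\star(n)$, letting $T\to\infty$ in (\ref{eq:conv}) gives $1-\epsilon\le n/(\kappa M)+CM^{-(\alpha-2)/(3\alpha-2)}$. Hence $(1-\epsilon)\kappa M\le(1+o(1))n$ as $n\to\infty$. This completes the proof of Theorem~\ref{thm:main}.

\subsection{Decoding v. Suppressing Interference}\label{sec:disc}

Lemma~\ref{lem:gsc} shows that a linear receiver spends on average $\ell(u)$ antennas on an interferer at position $u$, for a total of about $\kappa_0M$. Theorem~\ref{thm:main} says that the part of this cost that comes from $u<1$ can be avoided entirely, while the part from $u>1$ cannot be reduced at all.

The distinction matters most at low rates. For $\gamma\in[0,1]$, the function $b\mapsto\log(1+\gamma(e^b-1))$ is convex, vanishes at zero and has slope $\gamma$ there. By (\ref{eq:f}), $b/\kappa$ therefore decreases with $b$, and
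\begin{equation}\label{eq:ase}
\sup_{b>0}\frac b\kappa=\lim_{b\to0}\frac b\kappa=\frac\alpha2-1 .
\end{equation}
So the best asymptotic transmission capacity over all link rates is $(\alpha/2-1)/(\pi d^2)$ nats per symbol, per unit area and per receive antenna. For a linear receiver, in contrast, $b/\kappa_0\to0$ as $b\to0$.

\subsection{Numerical Results}

For $\alpha=4$ we have $\kappa=\sqrt\beta\arctan\sqrt\beta$ and $\kappa_0=\pi\sqrt\beta/2$. The table lists the coefficient of $n/(\pi d^2)$ in each density, for $\epsilon=0.1$.

\begin{center}
\begin{tabular}{lccc}
\hline
 & $\beta=0.1$ & $\beta=1$ & $\beta=10$\\
\hline
Lower bound of \cite{JAW} & 0.500 & 0.158 & 0.050\\
Upper bound of \cite{JAW} (linear receivers) & 6.67 & 2.11 & 0.667\\
Exact MMSE value \cite{ACG} & 2.01 & 0.637 & 0.201\\
Optimum over all schemes (Theorem~\ref{thm:main}) & 11.5 & 1.41 & 0.278\\
\hline
\end{tabular}
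\end{center}

The last row includes a factor $1/(1-\epsilon)$ from random silencing, which a linear receiver could also exploit. The gain due to decoding alone is $\kappa_0/\kappa$, equal to $5.13$, $2$ and $1.24$ in the three columns.

\section{Generalizations and Extensions of the Model}\label{sec:ext}

\subsection{Effect of the Network Geometry}

On the basis of a simulated square grid, \cite{JAW} conjectured that linear scaling survives in any reasonable geometry. For uniform geometries even the constants survive.

\begin{theorem}\label{thm:geom}
For every uniform geometry and every finite SNR:
\begin{enumerate}
\item[(a)] $\Ps\le n/(\kappa M)+o(1)$ as $\min(M,T)\to\infty$, uniformly over $n$, schemes and decoders. Consequently (\ref{eq:main}) holds.
\item[(b)] $\lambda_\epsilon^{\rm mmse}(n)/n\to1/(\pi d^2\kappa_0)$ for every $\epsilon\in(0,1)$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
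See Appendix~\ref{app:geom}.
\end{IEEEproof}

Thus a MAC protocol that only spaces out neighboring transmitters has no first-order benefit when the array is large.

Some assumption like (\ref{eq:U}) is necessary, even for the upper bound. Take $\beta=3^\alpha$, so that $\kappa\to8$ as $\alpha\to\infty$. Place $\lfloor0.9n\rfloor$ transmitters at each site of a square lattice of spacing $4.5d$. A receiver is at distance at least $3.5|z|d$ from the site with lattice offset $z\in\mathbb Z^2\setminus\{0\}$. In Lemma~\ref{lem:gsc},
\[
\E K\le\beta\sigma^2+0.9n\Big(1+\sum_{z\ne0}\big(\tfrac{6}{7|z|}\big)^\alpha\Big).
\]
For a large fixed $\alpha$ this is below $0.95n$ when $n$ is large, so the MMSE outage probability tends to zero. The density is asymptotic to $n/(22.5d^2)$, which exceeds $n/(\pi d^2\kappa)$ because $8\pi>25$.

\subsection{Multiple Transmit Antennas}

Suppose that each transmitter has a fixed number $\Nt$ of antennas, with iid Rayleigh channels and the same total power. Write $\kappa(\beta)$ to show the dependence on $\beta$.

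\begin{theorem}\label{thm:mimo}
In the setting of Theorem~\ref{thm:main} or Theorem~\ref{thm:geom},
\begin{equation}
\lim_{n\to\infty}\frac{(1-\epsilon)\lambda^\star_\epsilon(n)}n=\frac1{\pi d^2\,\Nt\,\kappa(e^{b/\Nt}-1)} .
\end{equation}
\end{theorem}

\begin{IEEEproof}
For the lower bound, send $\Nt$ independent Gaussian streams of rate $b/\Nt$. Regarded as separate transmitters, the streams form a uniform geometry with parameter $\Nt M$. Apply Theorem~\ref{thm:ach} to each desired stream, with random silencing as before.

For the upper bound, group the receive antennas into $\lceil n/\Nt\rceil$ blocks of size $\Nt$, adding antennas if necessary, and read ``block'' for ``antenna'' in the converse proofs. In (\ref{eq:antenna}), $h_i$ is now an $\Nt\times\Nt$ Gaussian matrix and $W$ has $\Nt T$ complex dimensions. The power per dimension is bounded as before, and the rate per dimension is $b/\Nt$.

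Only two steps refer to the shape of the channel, both in Appendix~\ref{app:leak}. The initial rotation now confines the desired signal to the first block, so that $a$ is a square matrix. In the proof of (\ref{eq:leak2}), the last coordinate becomes the square root of the positive semidefinite difference of the two Gram matrices. All other steps are unchanged, with $(n,T,b)$ replaced by $(\lceil n/\Nt\rceil,\Nt T,b/\Nt)$.
\end{IEEEproof}

The asymptotic transmission capacity thus depends only on the rate per stream. A SIMO network with rate $b/\Nt$ and $\Nt$ times the density matches every MIMO scheme, and the limit (\ref{eq:ase}) is the same for all $\Nt$.

\subsection{Effect of Transmitter CSI}

In the setting of Theorem~\ref{thm:geom}, let each single-antenna transmitter choose its codebook as a function of its own direct channel and of private randomness. This allows channel inversion and threshold scheduling. Then (\ref{eq:main}) still holds.

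Indeed, the direct channels of the interferers are independent of all channels into RX0, so their codebooks are still iid and independent of those channels. The only change is that, in Appendix~\ref{app:leak}, the desired codebook depends on $a=\|\bh_0\|$. Adjoin to $\Omega$ an independent copy $a'$ of $a$. Run that proof with $\gamma'=\gamma a'^2/a^2$ in place of $\gamma$ when $\gamma'\le1$, and with $\gamma'=0$ otherwise. In the first case the amplitude $\sqrt{\gamma'}a=\sqrt\gamma a'$ is that of an ordinary interferer, and in the second it is zero. Thus (\ref{eq:U+-}) holds with ``$\le$'', and
\[
\phi_k(\gamma;\bg)\ge\E[Q\log(1+\beta\gamma')]-3D-\sqrt{2D},
\]
where $Q$ is the indicator of correct decoding. As $k\to\infty$, $a'/a\to1$ in probability. So (\ref{eq:leak}) holds with an additional $o(1)$ error, uniformly for $\gamma$ bounded away from one. Appendix~\ref{app:geom} uses only such $\gamma$, and it has $k>n\to\infty$.

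\section{Conclusion}\label{sec:conc}

Linear growth of the density with the number of receive antennas is a Shannon limit for uncoordinated transmitters, and its constant is $1/(\pi d^2\kappa)$. It is attained by Gaussian codes and a receiver that decodes the interferers closer than its own transmitter and filters the rest.

The result is first order, and we do not claim that the error term in (\ref{eq:conv}) is sharp. The converse uses the rotational invariance of iid Rayleigh fading, and its noiseless case is proved only for Poisson networks. The example in Section~\ref{sec:ext} shows that arranging transmitters on the scale of the link length can change the constant. The best such arrangement remains open.

\appendices

\section{Proof of Lemma \ref{lem:epi}}\label{app:epi}

The cases $\gamma\in\{0,1\}$ hold because conditioning reduces entropy. For a random vector $X\in\mathbb C^T$ with finite second moment, let $X_s=\sqrt sX+{\bf z}$, where ${\bf z}$ is independent standard complex Gaussian noise. The I-MMSE identity \cite{GSV}, applied conditionally on $S$, states that
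\begin{equation}\label{eq:immse}
h(X+{\bf z}/\sqrt s\,|\,S)=T\log(\pi e/s)+\int_0^s\mmse(X|X_r,S)\,dr .
\end{equation}

Fix $\mu\in(0,1)$ and let $U^\pm=\sqrt\mu A\pm\sqrt{1-\mu}B$. Form $A_r$ and $B_r$ with independent noises. Then $\sqrt\mu A_r\pm\sqrt{1-\mu}B_r$ is a version of $U^\pm_r$. Hence
\begin{align*}
\frac12\sum_\pm\mmse(U^\pm|U^\pm_r,S)&\ge\frac12\sum_\pm\mmse(U^\pm|A_r,B_r,S)\\
&=\mu\,\mmse(A|A_r,B_r,S)+(1-\mu)\,\mmse(B|A_r,B_r,S)\\
&\ge\mu\,\mmse(A|A_r,B,S)+(1-\mu)\,\mmse(B|B_r,A,S).
\end{align*}
The equality holds because the cross terms cancel in the sum over signs. Integrate using (\ref{eq:immse}), and drop the added noise on the right, which can only lower the entropies there:
\[
\frac12\sum_\pm h(U^\pm+{\bf z}/\sqrt s\,|\,S)\ge\mu\,h(A|B,S)+(1-\mu)\,h(B|A,S).
\]
For a standard Gaussian law $\nu$ we have $h(X|S)=T\log\pi+\E\|X\|^2-D_{\rm KL}(P_{X,S}\,\|\,\nu\times P_S)$. Relative entropy is weakly lower semicontinuous, so the limit superior of the left side as $s\to\infty$ is at most $\frac12\sum_\pm h(U^\pm|S)$.

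Finally, replace $A$ by $\sqrt{\gamma/\mu}\,A$ and $B$ by $\sqrt{(1-\gamma)/(1-\mu)}\,B$. With $y=\gamma e^{h(A|B,S)/T}$ and $y'=(1-\gamma)e^{h(B|A,S)/T}$, the lower bound divided by $T$ is $\mu\log(y/\mu)+(1-\mu)\log(y'/(1-\mu))$. It equals $\log(y+y')$ at $\mu=y/(y+y')$.

\section{Proof of Lemma \ref{lem:leak}}\label{app:leak}

Apply to the $k$ antennas a unitary rotation, depending only on $\bh_0$, that aligns $\bh_0$ with the first axis. This preserves the law of the other channels and of the noise, and their independence from $\bh_0$. With $a=\|\bh_0\|$, the receiver then observes
\[
A=a\bx_0+W_1\qquad\text{and}\qquad S=(W_2,\ldots,W_k).
\]
Let $m$ be the desired message, and let $Q$ be the indicator that the optimal decoder is correct. Thus $\E Q\ge p$.

Introduce one more antenna $B=W_{k+1}$ that carries no desired signal, and put $U^\pm=\sqrt\gamma A\pm\sqrt{1-\gamma}B$. The combination $\sqrt\gamma W_1\pm\sqrt{1-\gamma}W_{k+1}$ is again an antenna with profile $(\bg,\sigma^2)$, and its fading and noise are independent of those in $S$. So $(U^\pm,S)$ is a rotated $k$-antenna output with an additional transmitter of gain $\gamma$. This gives
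\begin{equation}\label{eq:U+-}
\hh(U^\pm|S)=H_k+\phi_k(\gamma;\bg).
\end{equation}

Let $h^*$, $H^*$ and $I^*$ denote differential entropy, discrete entropy and mutual information given a \emph{fixed value} of $(\Omega,Q)$, divided by $T$. Define the random variables
\[
v_1=h^*(W_1|B,S,m),\qquad v_2=h^*(B|W_1,S,m),\qquad \psi=I^*(m;A|B,S).
\]
The message $m$ is independent of $(\Omega,W_1,B,S)$, and conditioning on $Q$ lowers an entropy by at most $\log2$. Hence $v_1$ and $v_2$ are integrable, and
\begin{equation}\label{eq:vmean}
\E v_1,\ \E v_2\ \ge\ H_{k+1}-(\log2)/T=H_k-D .
\end{equation}
Moreover $h^*(A|B,S)=v_1+\psi$ and $h^*(B|A,S)\ge v_2$.

Apply Lemma~\ref{lem:epi} for each value of $(\Omega,Q)$, take expectations, and remove the conditioning on $Q$ from the left side. By (\ref{eq:U+-}),
\begin{equation}\label{eq:key}
H_k+\phi_k(\gamma;\bg)\ge\E\log\big(\gamma e^{v_1+\psi}+(1-\gamma)e^{v_2}\big)\ge\E\min(v_1,v_2)+\E\chi(\psi),
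\end{equation}
where $\chi(x)=\log(1-\gamma+\gamma e^x)$. We bound the last two terms in turn.

For the first, apply Lemma~\ref{lem:epi} in the same way to the pair $(W_1,B)$, with weight $1/2$ and side information $(S,m)$. Since $(W_1\pm B)/\sqrt2$ is an antenna,
\[
H_k\ge\E\log\frac{e^{v_1}+e^{v_2}}2=\E\frac{v_1+v_2}2+\E\log\cosh\frac{v_1-v_2}2 .
\]
By (\ref{eq:vmean}) the last expectation is at most $D$. Since $\log\cosh$ is even and convex, Jensen's inequality gives $\frac12\E|v_1-v_2|\le\operatorname{arccosh}(e^D)\le D+\sqrt{2D}$. Therefore
\begin{equation}\label{eq:min}
\E\min(v_1,v_2)\ge H_k-2D-\sqrt{2D}.
\end{equation}

For the second, let $\xi=T^{-1}\log J-H^*(m|B,S)\ge0$. Since $m$ is uniform and independent of $(\Omega,B,S)$, we have $\E\xi\le(\log2)/T\le D$. When $Q=1$, the message is a function of $(A,S,\Omega)$, and so $\psi=H^*(m|B,S)\ge b-\xi$. The function $\chi$ is nondecreasing, $1$-Lipschitz and nonnegative on $[0,\infty)$. Thus
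\[
\E\chi(\psi)\ge\E[Q\chi(b)]-\E\xi\ge p\log(1+\beta\gamma)-D .
\]
Substituting this and (\ref{eq:min}) in (\ref{eq:key}) proves (\ref{eq:leak}).

Now let $\gamma\ge1$, and let the additional transmitter have channel $\sqrt\gamma(h_1,\ldots,h_{k+1})$. Its norm is at least that of $(h_1,\ldots,h_k)$. A rotation therefore turns it into $(h_1,\ldots,h_k,c)$ for some $c\ge0$. Discarding the last antenna shows that $\phi_{k+1}(\gamma;\bg)\ge\phi_k(1;\bg)$. By Fano's inequality $\phi_k(1;\bg)\ge pb-(\log2)/T$, which proves (\ref{eq:leak2}).

\section{Proof of Lemma \ref{lem:flat}}\label{app:flat}

Let $V_0,V_1,V_2,V_3$ be the interference-plus-noise outputs of four independent Poisson networks, each observed on $2k$ antennas. In this appendix $\hh$ is conditioned on the positions, channels and codebooks of all four networks. Put $\bar F=\bar F_{2k}(M,\sigma^2)$ and $c=2k\delta^{-1}\log3$.

Let $P$ be the projection on the first $k$ antennas, and let $R=2P-{\bf I}$, which is unitary. Define
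\[
A=V_0+\tfrac12V_1-V_2,\qquad B=V_2+\tfrac12RV_1,\qquad\text{so that}\quad A+B=V_0+PV_1 .
\]
By superposition and unitary invariance, each of $A$ and $B$ is the output of a Poisson network with rate at most $3M$ and noise power at most $3\sigma^2$. By (\ref{eq:scale}) with $t=3^{1/\delta}$, each has entropy at most $\bar F+c$. On the other hand,
\[
\hh(A)+\hh(B)\ge\hh(A+B)+\hh(B|A+B)\ge\hh(A+B)+\hh(B|V_0,V_1)=\hh(A+B)+\bar F .
\]
Hence $\hh(V_0+PV_1)\le\bar F+2c$. In the same way, $\hh(V_0+P^\perp V_3)\le\bar F+2c$, where $P^\perp={\bf I}-P$.

For independent $X,Y,Z$, data processing gives $h(X+Y+Z)\le h(X+Y)+h(X+Z)-h(X)$. Therefore
\[
2\bar F_k=\hh(PV_1+P^\perp V_3)\le\hh(V_0+PV_1+P^\perp V_3)\le\bar F_{2k}+4c .
\]
Equivalently, $\sum_{j=1}^k(\bar H_j-\bar H_{k+j})\le4\alpha k\log3$. Take $k=2r$. All terms are nonnegative, and each of the first $r$ is at least $\bar H_r-\bar H_{2r+1}$. This difference is thus at most $8\alpha\log3<9\alpha$.

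\section{Proof of Theorem \ref{thm:geom}}\label{app:geom}

Exact scale invariance is no longer available. The following comparison replaces it.

\begin{lemma}\label{lem:comp}
Let $t>1$, and let $\bg,\tilde\bg$ satisfy $g_i/t\le\tilde g_i\le g_i$ for all $i$. Put $L=\log\big(1+G/(\sigma^2(1-1/t))\big)$. There are numbers $e_k\ge0$ such that
\[
F_k(\bg)-F_k(\tilde\bg)\le k\log t+e_k\qquad\text{and}\qquad\sum_{k=1}^{r}e_k\le rL\quad\text{for all }r .
\]
\end{lemma}

\begin{IEEEproof}
Let $S_{i,j}$ consist of $i$ antennas with profile $(\tilde\bg,\sigma^2)$ and the antennas $W'_1,\ldots,W'_j$, which have profile $(\bg/t,\sigma^2/t)$. Then $\hh(S_{k,0})=F_k(\tilde\bg)$ and $\hh(S_{0,k})=F_k(\bg)-k\log t$.

Let $V$ be one more antenna, with profile $(\tilde\bg-\bg/t,\sigma^2(1-1/t))$. The sum $W'_{j+1}+V$ is an antenna with profile $(\tilde\bg,\sigma^2)$. Consequently
\begin{align*}
\hh(S_{i,j+1})-\hh(S_{i+1,j})&=\hh(W'_{j+1}|S_{i,j})-\hh(W'_{j+1}+V|S_{i,j})\\
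&\le\hh(W'_{j+1}|S_{i,j})-\hh(W'_{j+1}|V,S_{i,j})\\
&=\hh(V|S_{i,j})-\hh(V|S_{i,j+1})=:e(i,j)\ge0 .
\end{align*}
For each $i$, the sum of $e(i,j)$ over $j$ telescopes and is at most $L$ by (\ref{eq:range}). Set $e_k=\sum_{i+j=k-1}e(i,j)$. Summing the displayed inequality over $i+j=k-1$ gives the first claim. The second follows because only $i<r$ occurs in $e_1,\ldots,e_r$.
\end{IEEEproof}

\emph{Proof of (a).} We may assume $n\le\kappa M$. Fix $\tau>1$, $U>2\tau$ and $\eta\in(0,1/10)$. With probability $1-o(1)$, $|N(u)-Mu|\le\eta Mu$ for all $u\ge1$. Fix such a geometry, and let $p$ be the conditional success probability. For $i>i_0=\lceil(1+2\eta)M\rceil$,
\begin{equation}\label{eq:order}
\frac i{(1+\eta)M}\le u_i\le\frac i{(1-\eta)M}.
\end{equation}
Reveal the messages of the first $i_0$ interferers to RX0, which cannot reduce $p$. The remaining gains $\bg=(g_i)_{i>i_0}$ are bounded away from one, and $G=O(M)$.

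Put $\tilde g_i=g_{\lfloor\tau i\rfloor}$ and define $t$ by $t^\delta=\tau(1+\eta)/(1-\eta)$. By (\ref{eq:order}), $g_i/t\le\tilde g_i\le g_i$. So Lemma~\ref{lem:comp} applies, with $L=O(\log M)$. By (\ref{eq:range}) we also have $\sum_k(H_k-H_{k+1})\le L$. With $w=\lceil\eta M\rceil$, some $k\in\{n+1,\ldots,n+w\}$ therefore satisfies
\[
\frac{e_k}{n+w}+H_k-H_{k+1}\le\frac{2L}w .
\]
For this $k$ we have $e_k=O(\log M)$, and the quantity $D$ in Lemma~\ref{lem:leak} is $o(1)$.

The map $i\mapsto\lfloor\tau i\rfloor$ is injective, so $\tilde\bg$ is a subfamily of $\bg$. Let $\cR$ be the set of omitted indices $j>i_0$ with $u_j\le U$. Then $|\cR|\le2MU$. For $y\ge\tau i_0$, at least $(1-1/\tau)y-2$ indices in $(i_0,y]$ are omitted. By (\ref{eq:order}),
\[
\#\{j\in\cR:u_j\le u\}\ge(1-1/\tau)(1-\eta)Mu-2\qquad\text{for }u_*:=\frac{\tau i_0}{(1-\eta)M}\le u\le U .
\]
Let $f$ be as in the proof of Theorem~\ref{thm:conv}. Since $-uf'(u)=\ell(u)/\delta$,
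\[
\sum_{j\in\cR}f(u_j)\ge\int_{u_*}^U(-f'(u))\,\#\{j\in\cR:u_j\le u\}\,du\ge(1-1/\tau)(1-\eta)\frac M\delta\int_{u_*}^U\ell(u)\,du-2b .
\]
Lemma~\ref{lem:comp}, (\ref{eq:sub}) and (\ref{eq:leak}) give
\[
k\log t+e_k\ge F_k(\bg)-F_k(\bg\setminus\cR)\ge p\sum_{j\in\cR}f(u_j)-o(M).
\]
Combining the last two displays and multiplying by $\delta/M$,
\[
p\,(1-1/\tau)(1-\eta)\int_{u_*}^U\ell(u)\,du\le\Big(\frac nM+\eta\Big)\log\frac{\tau(1+\eta)}{1-\eta}+o(1).
\]
The error is uniform over $n\le\kappa M$, the scheme and the geometries under consideration. Here $u_*\to\tau(1+2\eta)/(1-\eta)$. Let $\eta\downarrow0$, then $\tau\downarrow1$ and $U\to\infty$. This yields $p\kappa\le n/M+o(1)$, and averaging over the geometry proves the bound in (a). Together with the lower bound of Section~\ref{sec:main}, it gives (\ref{eq:main}).

\emph{Proof of (b).} Given the geometry, the variable $K$ in Lemma~\ref{lem:gsc} has mean $\beta\sigma^2+\int_0^\infty(-\ell'(u))N(u)\,du$. Its variance is at most its mean. The range $u<\underline u$ contributes at most $N(\underline u)$ to the integral. Applying (\ref{eq:U}) and letting $\underline u\downarrow0$ shows that $K/M\to\kappa_0$ in probability as $M\to\infty$. For any $\zeta\in(0,1)$, the outage probability $\prob[K\ge n]$ therefore tends to zero when $\kappa_0M=(1-\zeta)n$. It tends to one uniformly over $\kappa_0M\ge(1+\zeta)n$. This proves (b).

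\begin{thebibliography}{99}
\bibitem{JAW} N. Jindal, J. G. Andrews, and S. Weber, ``Multi-antenna communication in ad hoc networks: Achieving MIMO gains with SIMO transmission,'' \emph{IEEE Trans. Commun.}, 2011; arXiv:0809.5008.
\bibitem{BET} F. Baccelli, A. El Gamal, and D. Tse, ``Interference networks with point-to-point codes,'' \emph{IEEE Trans. Inf. Theory}, 2011; arXiv:1102.2868.
\bibitem{AZ} E. Abbe and L. Zheng, ``A coordinate system for Gaussian networks,'' arXiv:1002.2271.
\bibitem{ACG} O. Ben Sik Ali, C. Cardinal, and F. Gagnon, ``Performance of optimum combining in a Poisson field of interferers and Rayleigh fading channels,'' \emph{IEEE Trans. Wireless Commun.}, 2010; arXiv:1001.1482.
\bibitem{GSC} H. Gao, P. J. Smith, and M. V. Clark, ``Theoretical reliability of MMSE linear diversity combining in Rayleigh-fading additive interference channels,'' \emph{IEEE Trans. Commun.}, 1998.
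\bibitem{GBS} S. Govindasamy, D. W. Bliss, and D. H. Staelin, ``Spectral efficiency in single-hop ad-hoc wireless networks with interference using adaptive antenna arrays,'' \emph{IEEE J. Sel. Areas Commun.}, 2007.
\bibitem{LMJC} R. H. Y. Louie, M. R. McKay, N. Jindal, and I. B. Collings, ``Spatial multiplexing with MMSE receivers: Single-stream optimality in ad hoc networks,'' arXiv:1003.3056.
\bibitem{VH} R. Vaze and R. W. Heath, Jr., ``Transmission capacity of ad-hoc networks with multiple antennas using transmit stream adaptation and interference cancellation,'' \emph{IEEE Trans. Inf. Theory}, 2012.
\bibitem{ZGH} J. Zhu, S. Govindasamy, and J. Hwang, ``Performance of multiantenna linear MMSE receivers in doubly stochastic networks,'' arXiv:1404.1107.
\bibitem{Gov} S. Govindasamy, ``Asymptotic data rates of receive-diversity systems with MMSE estimation and spatially correlated interferers,'' arXiv:1302.5002.
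\bibitem{LLB} J. Lee, N. Lee, and F. Baccelli, ``Scaling laws for ergodic spectral efficiency in MIMO Poisson networks,'' arXiv:1608.06065.
\bibitem{ZH} X. Zhang and M. Haenggi, ``The performance of successive interference cancellation in random wireless networks,'' \emph{IEEE Trans. Inf. Theory}, 2014; arXiv:1402.1557.
\bibitem{VG} M. K. Varanasi and T. Guess, ``Optimum decision feedback multiuser equalization with successive decoding achieves the total capacity of the Gaussian multiple-access channel,'' in \emph{Proc. Asilomar Conf.}, 1997.
\bibitem{Joh} O. Johnson, ``A conditional entropy power inequality for dependent variables,'' \emph{IEEE Trans. Inf. Theory}, 2004; arXiv:math/0111021.
\bibitem{HJ} J. Hao and V. Jog, ``An entropy inequality for symmetric random variables,'' arXiv:1801.03868.
\bibitem{MMR} M. Madiman, J. Melbourne, and C. Roberto, ``A quantitative entropy power inequality for dependent random vectors,'' arXiv:2512.19002.
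\bibitem{VerGuo} S. Verd\'u and D. Guo, ``A simple proof of the entropy-power inequality,'' \emph{IEEE Trans. Inf. Theory}, 2006.
\bibitem{Cos} M. H. M. Costa, ``A new entropy power inequality,'' \emph{IEEE Trans. Inf. Theory}, 1985.
\bibitem{GN} Y. Geng and C. Nair, ``The capacity region of the two-receiver Gaussian vector broadcast channel with private and common messages,'' \emph{IEEE Trans. Inf. Theory}, 2014.
\bibitem{RP} G. Reeves and H. D. Pfister, ``The replica-symmetric prediction for random linear estimation with Gaussian matrices is exact,'' \emph{IEEE Trans. Inf. Theory}, 2019.
\bibitem{KM} I. Kontoyiannis and M. Madiman, ``Sumset and inverse sumset inequalities for differential entropy and mutual information,'' \emph{IEEE Trans. Inf. Theory}, 2014.
\bibitem{GGMT} W. T. Gowers, B. Green, F. Manners, and T. Tao, ``Marton's conjecture in abelian groups with bounded torsion,'' preprint, 2024.
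\bibitem{GSV} D. Guo, S. Shamai, and S. Verd\'u, ``Mutual information and minimum mean-square error in Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, 2005.
\end{thebibliography}

\end{document}
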